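\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{parskip}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of a Strong Invariance Principle\\ for Ergodic Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Pengel and Bierkens approximate additive functionals of a polynomially ergodic Markov process by two time-changed Brownian motions, using Nummelin splitting and a strong approximation for one-dependent sequences. We give a short proof that needs neither tool to build the approximation. One truncation writes the functional as a martingale, a term of small total variation and a boundary term. The martingale is embedded in the first Brownian motion, and the second follows the small term by first passage times. The hypotheses are weaker and the error is smaller than in the original theorem. We also show that the time changes, which are random in the original construction, cannot in general be taken deterministic.
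\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be a Markov process with invariant probability measure $\pi$, and for a $\pi$-integrable function $f$ put
\[
S_T=\int_0^T\big(f(X_s)-\pi(f)\big)\,ds .
\]
A strong invariance principle couples $S$ with Brownian motion and bounds the error along almost every path. We write $Y_T=O(\psi_T)$ a.s.\ when $\limsup_{T\to\infty}|Y_T|/\psi_T$ is finite with probability one.

The benchmark is the error $o(n^{1/p})$ for sums of independent, identically distributed variables with $p>2$ moments \cite{KMT}. For Markov chains, Cs\'aki and Cs\"org\H{o} \cite{CC} and Merlev\`ede and Rio \cite{MR15} pass to independent variables by regeneration. Pengel and Bierkens \cite{PB} took this approach to continuous time. Their main result, \cite[Theorem 4.5]{PB}, assumes $p+\varepsilon$ moments and polynomial ergodicity of order $\beta>p/\varepsilon+3$. It approximates $S_T$ by two time-changed Brownian motions with error
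\begin{equation}\label{psi}
\psi_T=\max\{T^{1/4}\log T,\;T^{1/p}\log^2T\}.
\end{equation}
Their proof cuts the path into one-dependent cycles \cite{LL}, estimates the moments of a cycle, applies the split invariance principle of Berkes, H\"ormann and Schauer \cite{BHS}, and returns to the original time scale through a strong approximation of the number of cycles. The later results of \cite{BV,PYZ} also rest on regeneration. Our references to \cite{PB} are to the preprint of November 2021.

A second line of work concerns strongly mixing sequences. For mixing of polynomial order $\beta$ and $p\le4$, the error $n^{1/p}$, up to logarithms, was obtained by Shao and Lu \cite{SL} when $\beta>p(p+\varepsilon)/\varepsilon$, and by Dedecker, Doukhan and Merlev\`ede \cite{DDM} when $\beta>(p-2/p)(p+\varepsilon)/\varepsilon$. Merlev\`ede and Rio \cite{MR12} need only $\beta>(p-1)(p+\varepsilon)/\varepsilon$ when $p\le3$; see \cite{DMR23} for further progress, and \cite{LW} for recent sharp results on functions of independent innovations. These mixing theorems have a deterministic time change, but for small $\varepsilon$ they do not cover the hypothesis of \cite{PB}.

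In this paper we prove the theorem of Pengel and Bierkens, in its whole range, by a direct argument. Truncating $f$ in size and the semigroup in time gives a bounded approximate solution of the Poisson equation. It splits $S_T$ into a martingale, a term of total variation $O(T^{1/2-\eta})$ in mean, and a boundary term of order $T^{1/p}$. The martingale goes into $W_1$ by Skorokhod's embedding. The second term goes into $W_2$, because a Brownian motion needs time of order $a^2$ to trace a path of total variation $a$. The error is then just the boundary term. Both time changes are monotone, so crude estimates in probability suffice to control them.

The ingredients are classical. Martingale approximation is due to Gordin \cite{Go}, and its combination with Skorokhod's embedding \cite{St} is the method of \cite{SL,DDM}, which are the closest earlier works. Approximate solutions of the Poisson equation are used in \cite{MW,CCG}, and the comparison along dyadic scales follows Maxwell and Woodroofe \cite{MW}. Balancing a truncation level against a mixing time is a device of Rio \cite{Rio}. That processes of finite variation can be embedded in Brownian motion is part of Monroe's theorem \cite{Mo}. What we add is the use of the second Brownian motion to absorb the defect in the Poisson equation, so that this defect need not be smaller than the error term.

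Section 2 fixes the setting and Section 3 states the main theorems. Section 4, on which these theorems do not depend, discusses deterministic time changes and a gap in the original proof. All proofs are in Section 5.

\section{Ergodicity and regeneration}

Let $X$ be a strong Markov process on a Polish space, with measurable semigroup $(P_t)$ and filtration $(\F_t)$. It is \emph{polynomially ergodic of order $\beta$} if, for some finite $\pi$-integrable function $V$,
\begin{equation}\label{erg}
\|P_t(x,\cdot)-\pi\|_{TV}\le V(x)(1+t)^{-\beta}\qquad\text{for all $x$ and $t\geq0$.}
\end{equation}
We write $\|\cdot\|_a$ for the norm of $L^a(\pi)$ and $\|\cdot\|_\infty$ for the supremum norm. Constants $C$ depend only on the law of $X$, on $f$ and on the exponents. We have
\begin{equation}\label{mix}
\|P_t\varphi-\pi(\varphi)\|_b\le C(1+t)^{-\beta(1/b-1/a)}\|\varphi\|_a,\qquad 1\le b\le a\le\infty .
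\end{equation}
For $(a,b)=(\infty,1)$ this is \eqref{erg} integrated against $\pi$. The other cases follow by Riesz--Thorin interpolation, since $P_t$ is a contraction of every $L^r(\pi)$. We always assume that $s\mapsto f(X_s)$ is a.s.\ locally integrable, as it must be for $S_T$ to be defined. Under $\PP_\pi$ this is automatic.

The variance in \cite{PB} is expressed through regeneration cycles. We recall them only in order to define that constant.

\begin{assumption}\label{A}
The semigroup is Feller and has jointly measurable densities with respect to a $\sigma$-finite measure.
\end{assumption}

\begin{proposition}[\cite{Si,LL}]\label{cycles}
Let $X$ be positive Harris recurrent and satisfy Assumption \ref{A}. Nummelin splitting yields a probability measure $\nu$ and times $0=R_0<R_1<\cdots$ with the following properties under $\PP_\nu$.
\begin{enumerate}
\item Each $R_n$ is a randomised stopping time, and $X_{R_n}$ has law $\nu$.
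\item For $\pi$-integrable $\varphi$, the sequence $\xi_n(\varphi)=\int_{R_{n-1}}^{R_n}\varphi(X_s)\,ds$ is stationary and one-dependent.
\item The mean $\varrho=\EE_\nu R_1$ is finite, and $\EE_\nu\xi_1(\varphi)=\varrho\,\pi(\varphi)$.
\end{enumerate}
\end{proposition}

Here a randomised stopping time is a stopping time of the filtration enlarged by variables independent of $X$. Indeed, the $R_n$ are selected from an independent Poisson process by coin tosses, and the bias of each coin depends only on the path up to the point in question. With $\xi_n=\xi_n(f-\pi(f))$, put
\[
\sigma_\xi^2=\Var_\nu(\xi_1)+2\Cov_\nu(\xi_1,\xi_2).
\]

\section{Main Theorems}

Our first theorem needs no assumption on $X$ beyond \eqref{erg}.

\begin{theorem}\label{main}
Let $X$ be polynomially ergodic of order $\beta$, let $2<p\le m$, and let $\pi(|f|^m)<\infty$. Suppose that
\[
\theta:=\frac{\beta(m-1)}{\beta+m}>\frac p2 .
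\]
Then $\sigma_f^2:=2\int_0^\infty\Cov_\pi(f(X_0),f(X_t))\,dt$ converges absolutely, and there is $\delta>0$ with the following property. For every initial distribution, an extension of the probability space carries independent standard Brownian motions $W_1,W_2$ and non-decreasing processes $\sigma_T^2,\tau_T^2$ such that, almost surely,
\[
S_T-W_1(\sigma_T^2)-W_2(\tau_T^2)=O(T^{1/p}),\qquad
\sigma_T^2=\sigma_f^2T+O(T^{1-\delta}),\qquad \tau_T^2=O(T^{1-\delta}).
\]
\end{theorem}

Checking the exponents and identifying the variance gives the theorem of Pengel and Bierkens.

\begin{theorem}[{\cite[Theorem 4.5]{PB}}]\label{PBthm}
Let $X$ be aperiodic and positive Harris recurrent, and let it satisfy Assumption \ref{A}. Let $p>2$ and $\varepsilon>0$, let $X$ be polynomially ergodic of order $\beta>p/\varepsilon+3$, and let $\pi(|f|^{p+\varepsilon})<\infty$. Then $\xi_1\in L^2(\PP_\nu)$, and for every initial distribution an extension of the probability space carries standard Brownian motions $W_1,W_2$ and non-decreasing $\sigma_T^2,\tau_T^2$ such that, almost surely,
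\[
S_T-W_1(\sigma_T^2)-W_2(\tau_T^2)=O(\psi_T),\qquad
\sigma_T^2=\frac{\sigma_\xi^2}{\varrho}T+O\Big(\frac T{\log T}\Big),\qquad
\tau_T^2=O\Big(\frac T{\log T}\Big),
\]
with $\psi_T$ as in \eqref{psi}.
\end{theorem}

\begin{remark}
The time changes are random. The same is true in \cite{PB}, where they are functions of the number of cycles completed by time $T$; see the proof of Proposition 4.3 and the discussion before Theorem 6.2 there. Our proof gives $T^{1/\min(p,4)}$ in place of $\psi_T$, and $T^{1-\delta}$ in place of $T/\log T$.
\end{remark}

\section{Deterministic time changes}

Under the hypotheses of Theorem \ref{PBthm}, the randomness of the time changes cannot be removed. The following example is a chain with long holding times, in the spirit of \cite{DMR94}.

\begin{proposition}\label{counter}
Let $X$ be the chain on $\{0,1,2,\dots\}$ that jumps from $0$ to $n$ at rate $n^{-16}$ and from $n$ to $0$ at rate $1/n$, for $n\ge1$. Let $f(n)=n^3$. The hypotheses of Theorem \ref{PBthm} hold with $p=4$, $\varepsilon=1/2$ and $\beta=12$, but its conclusion fails for every deterministic choice of $\sigma_T^2$ and $\tau_T^2$.
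\end{proposition}

\begin{remark}
The example also contradicts the cycle moment bound \cite[Theorem 4.4]{PB}. Take $\{0\}$ as the small set. The first cycle contains the first excursion from $0$ whenever that excursion starts before the first Poisson point. The integral of $f$ over an excursion has fourth moment proportional to $\sum_n n^{-16}(n^4)^4=\infty$. In the proof of that bound, a power $1/p$ is lost when H\"older's inequality is applied. With this power restored, the argument requires moments of $R_1$ of order above $p(p+\varepsilon)/\varepsilon$. Our proof of Theorem \ref{PBthm} does not use the bound.
\end{remark}

If the order of ergodicity is raised to this level, one Brownian motion with a linear time change suffices. This is the continuous-time counterpart of the result of Shao and Lu \cite{SL}. We include it because it follows in a few lines from the same tools.

\begin{theorem}\label{det}
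Let $p>2$ and $\pi(|f|^{p+\varepsilon})<\infty$, and let $X$ be polynomially ergodic of order $\beta>p(p+\varepsilon)/\varepsilon$. For every initial distribution, an extension of the probability space carries a standard Brownian motion $W$ with
\[
S_T-W(\sigma_f^2T)=O\big(T^{1/\min(p,4)}\log T\big)\quad\text{a.s.}
\]
\end{theorem}

\section{Proofs}

Throughout this section we subtract a constant from $f$, so that $\pi(f)=0$.

\subsection{Theorem \ref{main}}

We use two standard results. In both, the transfer theorem \cite[Theorem 6.10]{Ka} lets us place the new variables on an extension of any given probability space.

\begin{theorem}[Skorokhod embedding, {\cite[Theorem A.1]{HH}}]\label{sko}
Let $(d_k)$ be square integrable martingale differences. There are a standard Brownian motion $W$ and variables $t_k\ge0$ such that $d_1+\dots+d_n=W(t_1+\dots+t_n)$ for all $n$, the variables $t_k-d_k^2$ are martingale differences in a suitable filtration, and $\EE t_k^r\le C_r\EE|d_k|^{2r}$ for $r\ge1$.
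\end{theorem}

\begin{theorem}[Exact coupling, \cite{Gol}]\label{coup}
Let $(Y_k)$ and $(Y_k')$ be random sequences in a Polish space. If the total variation distance between the laws of $(Y_k)_{k\ge n}$ and $(Y'_k)_{k\ge n}$ tends to zero, then they can be coupled so that a.s.\ $Y_k=Y_k'$ for all large $k$.
\end{theorem}

Call $(u,g)$ a \emph{Poisson pair} if $g-P_tg=\int_0^tP_su\,ds$ for all $t\geq0$. By the Markov property,
\[
M_t=g(X_t)-g(X_0)+\int_0^tu(X_s)\,ds
\]
is then a martingale. The difference of two Poisson pairs is again one.

\begin{lemma}\label{second}
For a bounded Poisson pair, any initial distribution and any integrable randomised stopping time $R$,
\begin{equation}\label{energy}
\EE M_R^2=\EE\Big[g(X_R)^2-g(X_0)^2+2\int_0^R(ug)(X_s)\,ds\Big].
\end{equation}
In particular, $\EE_\pi M_1^2=2\pi(ug)$.
\end{lemma}

\begin{proof}
Let $R$ be bounded, and put $B_s=g(X_R)+\int_s^Ru(X_r)\,dr$ for $s\le R$. Optional stopping gives $\EE[B_s\mid\F_s]=g(X_s)$ on $\{s\le R\}$. Hence $\EE M_R^2=\EE B_0^2-\EE g(X_0)^2$. Now condition under the integral sign in the identity
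\[
B_0^2=g(X_R)^2+2\int_0^Ru(X_s)B_s\,ds .
\]
For general $R$, apply this to $R\wedge t$. The right side of \eqref{energy} converges as $t\to\infty$, so the martingale $M_{R\wedge t}$ is bounded in $L^2$ and converges there to $M_R$.
\end{proof}

\begin{lemma}\label{trunc}
If $\pi(|f|^m)<\infty$ and $\theta>1$, there are Poisson pairs $(u_j,g_j)$, $j\ge0$, with $\pi(u_j)=0$,
\begin{equation}\label{pairs}
\|u_j\|_\infty+\|g_j\|_\infty\le C2^j,\qquad \|f-u_j\|_1\le C2^{-\theta j},\qquad 2\pi(u_jg_j)\to\sigma_f^2 .
\end{equation}
\end{lemma}

\begin{proof}
Define $h,L\ge1$ by $hL=2^j$ and $h^m=L^\beta$, so that $h^{1-m}=2^{-\theta j}$. Put
\[
\varphi_j=f1_{\{|f|\le h\}}-\pi\big(f1_{\{|f|\le h\}}\big),\qquad
g_j=\int_0^LP_t\varphi_j\,dt,\qquad u_j=\varphi_j-P_L\varphi_j .
\]
This is a Poisson pair with $\|g_j\|_\infty\le2hL$ and $\|u_j\|_\infty\le4h$. By \eqref{mix},
\[
\|f-u_j\|_1\le\|f-\varphi_j\|_1+\|P_L\varphi_j\|_1\le2\pi(|f|^m)h^{1-m}+ChL^{-\beta}\le C2^{-\theta j}.
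\]
It follows that $\pi(u_jg_j)-\pi(fg_j)\to0$. Next, $\varphi_j\to f$ in $L^m(\pi)$, and H\"older's inequality and \eqref{mix} give $|\pi(fP_t\varphi_j)|\le C(1+t)^{-\beta(1-2/m)}$. The condition $\theta>1$ is equivalent to $\beta(1-2/m)>1$. By dominated convergence, $\pi(fg_j)\to\int_0^\infty\pi(fP_tf)\,dt$, and this integral converges absolutely.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}

Until the last step, $X$ is stationary. Put $\kappa=(\theta-1)/2>0$.

\emph{Step 1: decomposition.} For each $j$ consider the stationary martingale differences
\[
D_k^j=g_j(X_k)-g_j(X_{k-1})+\int_{k-1}^ku_j(X_s)\,ds,\qquad |D_k^j|\le C2^j .
\]
Lemma \ref{second}, applied to the difference of two consecutive pairs, gives
\[
\EE(D_k^{j+1}-D_k^j)^2\le2\|g_{j+1}-g_j\|_\infty\|u_{j+1}-u_j\|_1\le C2^{-2\kappa j}.
\]
Summing a geometric series and using the Cauchy--Schwarz inequality, we obtain
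\begin{equation}\label{cauchy}
\EE(D_k^j)^2\le C,\qquad \EE\big|(D_k^i)^2-(D_k^j)^2\big|\le C2^{-\kappa\min(i,j)},\qquad
\big|\EE(D_k^i)^2-\sigma_f^2\big|\le C2^{-\kappa i},
\end{equation}
where the last bound uses $\EE(D_k^j)^2=2\pi(u_jg_j)\to\sigma_f^2$. On the $k$-th unit interval we work at level $j(k)=\lfloor p^{-1}\log_2k\rfloor$, and put
\[
d_k=D_k^{j(k)},\qquad e_k=\int_{k-1}^k(f-u_{j(k)})(X_s)\,ds .
\]
The terms $g_{j(k)}(X_k)-g_{j(k)}(X_{k-1})$ telescope as long as $j(k)$ is constant. Therefore
\begin{equation}\label{decomp}
\Big|S_n-\sum_{k\le n}d_k-\sum_{k\le n}e_k\Big|\le2\sum_{j\le j(n)}\|g_j\|_\infty\le Cn^{1/p}.
\end{equation}

\emph{Step 2: the first Brownian motion.} By Theorem \ref{sko}, $\sum_{k\le n}d_k=W_1(\sigma_n^2)$ with $\sigma_n^2=t_1+\dots+t_n$. The variables $t_k-d_k^2$ are orthogonal, with second moments at most $C\EE d_k^4\le Ck^{2/p}$. Hence
\[
\EE\Big|\sigma_n^2-\sum_{k\le n}d_k^2\Big|\le Cn^{1/2+1/p}.
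\]
Fix $n$, and compare $d_k^2$ with $Z_k=(D_k^i)^2$ at the single level $i=\lfloor\frac18\log_2n\rfloor$. For $l>k$ we have $\EE[Z_l\mid\F_k]=P_{l-k-1}z(X_k)$, where $z(x)=\EE_xZ_1$. Both $Z_k$ and $z$ are bounded by $Cn^{1/4}$, so \eqref{mix} gives $|\Cov(Z_k,Z_l)|\le Cn^{1/2}(l-k)^{-\beta}$. As $\beta>\theta>1$, the variance of $\sum_{k\le n}Z_k$ is at most $Cn^{3/2}$. Together with \eqref{cauchy}, this yields
\[
\EE\Big|\sum_{k\le n}d_k^2-\sigma_f^2n\Big|\le C\Big(\sum_{k\le n}k^{-\kappa/p}+n^{1-\kappa/8}+n^{3/4}\Big).
\]
Since $p>2$, we have $\EE|\sigma_n^2-\sigma_f^2n|\le Cn^{1-2\eta}$ for every small enough $\eta>0$. Thus
\begin{equation}\label{clock1}
\PP\big(|\sigma_n^2-\sigma_f^2n|>n^{1-\eta}\big)\le Cn^{-\eta}.
\end{equation}

\emph{Step 3: the second Brownian motion.} Let $W_2$ be independent of everything constructed so far. Put $\tau_0^2=0$ and
\[
\tau_n^2=\inf\{t\ge\tau_{n-1}^2:\ W_2(t)=e_1+\dots+e_n\},
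\]
so that $\sum_{k\le n}e_k=W_2(\tau_n^2)$. By symmetry and the strong Markov property of $W_2$, the conditional law of $\tau_n^2$ given $X$ is that of the Brownian passage time to the level $A_n=|e_1|+\dots+|e_n|$. The reflection principle gives $\PP(\tau_n^2>t)\le t^{-1/2}\EE A_n$. By \eqref{pairs} and $\theta>p/2$,
\[
\EE A_n\le C\sum_{k\le n}k^{-\theta/p}\le Cn^{1/2-2\eta}
\]
for small enough $\eta$. Hence
\begin{equation}\label{clock2}
\PP\big(\tau_n^2>n^{1-\eta}\big)\le Cn^{-\eta}.
\end{equation}

\emph{Step 4: almost sure bounds.} The probabilities in \eqref{clock1} and \eqref{clock2} are summable along $n_l=\lceil l^{2/\eta}\rceil$, and $n_{l+1}-n_l=O(n_l^{1-\eta/2})$. Both time changes are non-decreasing. The Borel--Cantelli lemma therefore gives $\sigma_n^2=\sigma_f^2n+O(n^{1-\delta})$ and $\tau_n^2=O(n^{1-\delta})$ a.s., with $\delta=\eta/2$. Extend the time changes to be constant on each interval $[n,n+1)$. The variables $\int_n^{n+1}|f(X_s)|\,ds$ are identically distributed and lie in $L^p$, so they are $O(n^{1/p})$ a.s., again by Borel--Cantelli. With \eqref{decomp}, this proves the theorem in the stationary case.

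\emph{Step 5: other initial distributions.} For any initial distribution $\mu$, \eqref{erg} and dominated convergence give $\|\mu P_n-\pi\|_{TV}\to0$. So Theorem \ref{coup} applies to the $C[0,1]$-valued sequences $Y_k=(S_{k+t}-S_k)_{0\le t\le1}$ under $\PP_\mu$ and $\PP_\pi$. In the resulting coupling the two functionals eventually differ by a constant. The Brownian motions and time changes of the stationary functional then serve for both. \qed

\subsection{Theorem \ref{PBthm}}

\begin{proof}
\emph{The exponents.} Put $m=p+\varepsilon$. If $p>4$, replace $(p,\varepsilon)$ by $(4,m-4)$. This preserves the hypotheses, and $T^{1/4}=O(\psi_T)$. So let $2<p\le4$. The condition $\theta>p/2$ reads $\beta(p-2+2\varepsilon)>p(p+\varepsilon)$. It holds because $\beta>(p+3\varepsilon)/\varepsilon$ and
\begin{align*}
(p+3\varepsilon)(p-2+2\varepsilon)-\varepsilon p(p+\varepsilon)
&=(6-p)\varepsilon^2+(p-2)\big(p+(3-p)\varepsilon\big)\\
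&\ge2\varepsilon^2+(p-2)(2-\varepsilon)>0 .
\end{align*}
Theorem \ref{main} applies, and it remains to show that $\xi_1\in L^2(\PP_\nu)$ and $\sigma_\xi^2=\varrho\,\sigma_f^2$.

\emph{The variance.} For a bounded Poisson pair $(u,g)$, Lemma \ref{second} and Proposition \ref{cycles} give
\begin{equation}\label{wald}
\EE_\nu M_{R_n}^2=2n\varrho\,\pi(ug),\qquad \Big|M_{R_n}-\sum_{k\le n}\xi_k(u)\Big|\le2\|g\|_\infty .
\end{equation}
In particular $\xi_1(u)^2\le M_{R_1}^2+4\|g\|_\infty|\xi_1(u)|$, and so $\EE_\nu\xi_1(u)^2\le6\varrho\|g\|_\infty\|u\|_1$. Applied to differences of consecutive pairs from Lemma \ref{trunc}, this shows that $\xi_1(u_j)$ converges in $L^2(\PP_\nu)$. The limit is $\xi_1$, because $\EE_\nu|\xi_1(f-u_j)|\le\varrho\|f-u_j\|_1\to0$. For fixed $j$ the sequence $\xi_k(u_j)$ is centred, stationary and one-dependent. By \eqref{wald},
\[
\Var_\nu\xi_1(u_j)+2\Cov_\nu\big(\xi_1(u_j),\xi_2(u_j)\big)
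=\lim_{n\to\infty}\frac1n\EE_\nu\Big(\sum_{k\le n}\xi_k(u_j)\Big)^2=2\varrho\,\pi(u_jg_j).
\]
Letting $j\to\infty$ gives $\sigma_\xi^2=\varrho\,\sigma_f^2$.
\end{proof}

\subsection{Proposition \ref{counter} and Theorem \ref{det}}

Both proofs use the usual bound on Brownian increments, which follows from Gaussian tails and the Borel--Cantelli lemma (compare \cite[Section 1.2]{CR}). For some a.s.\ finite $K$,
\begin{equation}\label{incr}
|W(t)-W(s)|^2\le K(1+t-s)\log(2+t)\qquad\text{for all }0\le s\le t .
\end{equation}

\subsubsection{Proof of Proposition \ref{counter}}

The chain is irreducible, has bounded rates, and has invariant law $\pi(n)=\pi(0)n^{-15}$ for $n\ge1$. So it is aperiodic and positive Harris recurrent, Assumption \ref{A} holds, and $\pi(f^{9/2})<\infty$. The function $V(n)=(1+n)^{13}$ is $\pi$-integrable, and the generator satisfies $\mathcal LV\le-V^{12/13}+b1_{\{0\}}$ for some finite $b$. For an irreducible chain on a countable space, this drift inequality implies $\|P_t(n,\cdot)-\pi\|_{TV}\le CV(n)(1+t)^{-12}$ by \cite[Section 3]{DFG}. Finally, $12>p/\varepsilon+3=11$.

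Put $\ell(t)=t^{1/15}$. Call $t\geq1$ \emph{long} if at time $t$ the chain jumps to a state $n\ge\ell(t)$ and then stays there for a time at least $\ell(t)$. The excursions from $0$ are i.i.d., and the $k$-th starts at a time asymptotic to $ak$ for some $a>0$. Its height and its duration both exceed $\ell(2ak)$ with probability at least a constant times $1/k$. Hence there are a.s.\ arbitrarily large long times.

Suppose the conclusion of Theorem \ref{PBthm} holds with deterministic time changes. Put $c(t)=\sigma_t^2+\tau_t^2=O(t)$ and $B=\{t\ge1:c(t+\ell(t))-c(t)>\sqrt t\}$. Since $c$ is non-decreasing, $B\cap[T,2T]$ has measure at most
\[
T^{-1/2}\int_T^{2T}\big(c(t+\ell(2T))-c(t)\big)\,dt=O(T^{1/2+1/15}).
\]
Thus $\int_Bdt/t<\infty$. Jumps to states $n\ge\ell(t)$ occur at rate $O(1/t)$, so a.s.\ only finitely many long times lie in $B$. For $t\notin B$, the approximation and \eqref{incr} give $S_{t+\ell(t)}-S_t=O(t^{1/4}\log^2t)$. At a long time this increment is at least $\ell(t)^4-O(\ell(t))\sim t^{4/15}$, a contradiction. \qed

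\subsubsection{Proof of Theorem \ref{det}}

With $m=p+\varepsilon$, the hypothesis reads $\beta(1/p-1/m)>1$. It persists when $p$ is lowered with $m$ fixed, so assume $p\le4$. By Step 5 above, we may take $X$ stationary.

By \eqref{mix}, $g=\int_0^\infty P_tf\,dt$ converges in $L^p(\pi)$, and $2\pi(fg)=\sigma_f^2$. The function $w=fg-\pi(fg)$ lies in $L^a(\pi)$ with $1/a=1/m+1/p$. By \eqref{mix} again, $G=\int_0^\infty P_tw\,dt$ converges in $L^{p/2}(\pi)$. Both $(f,g)$ and $(w,G)$ are Poisson pairs, up to $\pi$-null sets. The martingale differences
\[
d_k=g(X_k)-g(X_{k-1})+\int_{k-1}^kf(X_s)\,ds
\]
are stationary and lie in $L^p$. Embed them in $W$ by Theorem \ref{sko}.

For $R=1$, the proof of \eqref{energy} applies to the square integrable pair $(f,g)$ under $\PP_x$, for $\pi$-almost every $x$. With $H=g^2-2G$, it shows that
\[
d_k^2-\sigma_f^2-H(X_k)+H(X_{k-1})
\]
are martingale differences. They are bounded in $L^{p/2}$, and so are the $t_k-d_k^2$. Partial sums of martingale differences bounded in $L^r$, $1<r\le2$, are $o(n^{1/r}\log n)$ a.s.\ \cite[Theorem 2.18]{HH}. By Borel--Cantelli, $H(X_n)=O(n^{2/p})$ and $g(X_n)=O(n^{1/p})$ a.s. Hence
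\[
t_1+\dots+t_n=\sigma_f^2n+O(n^{2/p}\log n),\qquad S_n=W(t_1+\dots+t_n)+O(n^{1/p})\quad\text{a.s.}
\]
Now apply \eqref{incr}, and pass to non-integer times as in Step 4. \qed

\end{document}
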